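\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar\omega}
\newcommand{\ac}{\alpha_{\mathrm{cond}}}
\newcommand{\as}{\alpha_{\mathrm{sat}}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Raw}{\mathsf{Raw}}

\title{Counting solutions to random CNF formulas: a universal exponent, small widths and the condensation barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large $k$ and every density below the condensation threshold, we approximately count the solutions of a random $k$-SAT formula in deterministic time $O((n/\eps)^C)$, where $C$ is an absolute constant and $\eps\ge 2^{-n^{1/20}}$ is the relative error. The best previous algorithm at these densities, due to He, Li and Yang, has an exponent that depends on $k$ and on the density. We also give an FPTAS for every $k\ge2$, up to an explicit density which for $k=2$ is the satisfiability threshold. Finally, for large $k$, we show that between the condensation and satisfiability thresholds, counting within any constant factor is as hard as finding a solution.
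\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi$ be a random $k$-CNF formula with $n$ variables and $\lfloor\alpha n\rfloor$ clauses, and let $Z(\Phi)$ be its number of solutions. For large $k$, solutions cease to exist at density $\as=2^k\log2-\frac12(1+\log 2)+o_k(1)$ \cite{DSS}. Efficient search algorithms are known only up to about $2^k\log k/k$ \cite{Coj}, and low-degree algorithms fail at a constant multiple of this density \cite{BH}.

The study of counting began with Montanari and Shah \cite{MS}, who approximated the logarithm of a permissive version of $Z(\Phi)$ up to density about $2\log k/k$. Galanis, Goldberg, Guo and Yang \cite{GGGY} obtained a fully polynomial-time approximation scheme (FPTAS) for $Z(\Phi)$ itself when $k$ is large and $\alpha<2^{k/301}$. Counting and sampling algorithms then reached $2^{0.039k}$ \cite{CGG}, $2^{k/3}/\mathrm{poly}(k)$ \cite{HWY} and $2^k/\mathrm{poly}(k)$ \cite{CLWYY}. Sampling is now possible up to the reconstruction threshold, which is about $2^k\log k/k$ \cite{GSZ,WYYZ}. The strongest counting result is that of He, Li and Yang \cite{HLY}. For large $k$ they located the condensation threshold
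\[
\ac=2^k\log2-\tfrac32\log 2+o_k(1)
\]
and gave an FPTAS at every smaller density, with running time $(n/\eps)^{O_{k,\alpha}(1)}$.

We address three questions that remain. Can the degree of the polynomial be made independent of $k$ and $\alpha$? (For sampling, this was asked and answered at density $2^k/\mathrm{poly}(k)$ in \cite{HLYfast}.) What can be done for a given small $k$? Can any algorithm pass $\ac$?

\subsection{The model and the main results}

As in \cite{GGGY}, the formula $\Phi=\Phi(k,n,m)$ is a list of $m=\lfloor\alpha n\rfloor$ clauses, whose $km$ literals are independent and uniform. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$ with $k,\alpha$ fixed. Let $F(n,m)$ be $\Phi$ conditioned on no clause repeating a variable. The conditioning event has probability bounded away from $0$, so statements that hold w.h.p.\ for $\Phi$ also hold for $F(n,m)$.

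Let $g(n,m)$ be the probability that $F(n,m)$ is satisfiable and two independent uniform solutions are within Hamming distance $n/k^3$. Following \cite{HLY}, $\ac$ is the infimum of the $\alpha$ with $\limsup_n g(n,\lfloor\alpha n\rfloor)>0$. We call $\hat Z$ an \emph{$\eps$-approximation} if $e^{-\eps}Z(\Phi)\le\hat Z\le e^{\eps}Z(\Phi)$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,k_0$ and a deterministic algorithm with the following property for all $k\ge k_0$ and $\alpha<\ac$. W.h.p.\ over $\Phi$, for every rational $\eps\in[2^{-n^{1/20}},1]$, the algorithm outputs an $\eps$-approximation in time $O_{k,\alpha}\big((n/\eps)^C\big)$.
\end{theorem}

For smaller $\eps$ we have $n\le(\log_2(1/\eps))^{20}$, so the algorithm of \cite{HLY} takes time polynomial in $1/\eps$ alone. Together, the two algorithms give an FPTAS for $F(n,m)$ in which the exponent of $n$ is an absolute constant. We have not optimised $C$, and it is large. The proof takes from \cite{HLY} their estimates on the solution space (Theorem~\ref{thm:HLY} below), but not their algorithm.

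The second result has no lower bound on $k$, and does not use \cite{HLY}.

\begin{theorem}\label{thm:small}
Fix $k\ge2$ and $\alpha<\alpha_k:=\frac{2^k}{k}\big((3/2)^{1/(k-1)}-1\big)$. There is a deterministic algorithm that, w.h.p.\ over $\Phi$, outputs for every rational $\eps\in(0,1]$ an $\eps$-approximation in time $\mathrm{poly}(n,1/\eps)$.
\end{theorem}

Here $\alpha_2=1$, so the theorem covers the whole satisfiable phase of random 2-SAT. Also $\alpha_3>0.59$, $\alpha_4>0.57$, $\alpha_5>0.68$, and always $\alpha_k>0.4\cdot 2^k/(k(k-1))$. To our knowledge, for small $k$ an FPTAS was previously known only for $\alpha<1/(k(k-1))$, where all components have logarithmic size.

The third result shows that the range in Theorem~\ref{thm:main} cannot be enlarged without a breakthrough in search.

\begin{theorem}\label{thm:hard}
Let $k$ be sufficiently large, $\ac<\alpha<\as$ and $K\ge1$. Suppose that a randomised polynomial-time algorithm w.h.p.\ outputs a number in $[Z(\Phi)/K,\,KZ(\Phi)]$. Then a randomised polynomial-time algorithm finds a solution of $\Phi$ with probability bounded away from $0$ as $n\to\infty$.
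\end{theorem}

Such a search algorithm would beat the known ones by a factor of order $k/\log k$ in the density. Whether counting is possible in this range is left open in \cite{HLY}. Their Appendix~D concerns the recovery of cluster cores from a counting algorithm, and the idea that counting exposes heavy clusters should be credited to them. Our proof does not use that appendix.

\subsection{Algorithm overview}

We start from Weitz's recursion \cite{Weitz}. It expresses the marginal of a variable through the probabilities that its clauses are violated, and it computes each of these by setting the literals false one at a time. Truncating the recursion causes errors. Near $\ac$ their absolute values add up to too much, so we use cancellation between random signs, as does the moment recursion of \cite{HLY}. Two obstacles then arise.

First, the error at a literal is multiplied by the probability that the earlier literals of its clause are false. This weight is usually small, but it is correlated with the error, and we cannot neglect rare events because the errors we seek are much smaller still. We therefore never condition on a value whose estimated probability exceeds $0.6$. For such a value we use inclusion--exclusion. One of the resulting terms has a small known weight. The other does not involve the variable at all, so it gains from the rarity of biased variables.

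Second, biased \emph{true} marginals are rare below $\ac$, but we need the same for the \emph{estimates}. The algorithm enforces this by testing other variables before it trusts an estimate. The test is sequential and has a budget, so one level of recursion multiplies the cost by $2^{O(k)}$ while dividing the error by $2^{\Omega(k)}$. This gives the absolute exponent.

For Theorem~\ref{thm:small} the plain recursion suffices. Setting a literal false deletes the clauses that contain its negation. These clauses are independent of everything that follows, and at low density they alone bound the weight. For Theorem~\ref{thm:hard} we read off a dominant cluster from the counting algorithm and decode a solution from it. A rank argument replaces the usual comparison with the planted model.

The statement one would most like is an FPTAS for every $k\ge3$ up to condensation. We do not prove it. For $k=3$, condensation is predicted near $3.86$, far above $\alpha_3$.

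\section{Notation}

Logarithms are natural and $\theta=k^{-3}$. The letter $C$ denotes an absolute constant that may change from line to line. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k,\alpha$, and $n$ is large in terms of them.

A \emph{formula} $\Psi$ is a list of clauses on a specified set $V$ of variables. A clause is a list of literals on distinct variables. We put $\Phi$ in this form by deleting tautologies and later copies of repeated literals. The formula $\Psi\ominus U$ is obtained by deleting the variables in $U$ and all clauses that contain them. The formula $\Psi^\ell$ is obtained by setting the literal $\ell$ true, simplifying, and discarding empty clauses. For $\sigma,\sigma'\in\{\pm1\}^V$, let $\ov(\sigma,\sigma')=|V|^{-1}\sum_y\sigma_y\sigma'_y$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3, Lemma 2.2]{HLY}}]\label{thm:HLY}
For all sufficiently large $k$ there is a continuous function $B$ on $[0,\ac)$ such that the following hold. Let $\alpha'<\ac$, and let $F_i$ consist of the first $i$ clauses of $F(n,\lfloor\alpha'n\rfloor)$.
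\begin{enumerate}
\item $n^{-1}\log Z(F_{\lfloor\alpha'n\rfloor})\to B(\alpha')$ in probability.
\item There are $\eta,\rho>0$, depending on $k,\alpha'$, such that with probability $1-e^{-\Omega(n)}$, for all $i\le\alpha'n$ and $|U|\le\rho n$, the formula $F_i\ominus U$ has at most $\exp(2nB(i/n)-8\eta n)$ ordered pairs of solutions with $|\ov|>\theta$.
\item If $m/n\to\alpha\in(\ac,\as)$, then $\liminf_n g(n,m)>0$.
\end{enumerate}
\end{theorem}

\section{The recursion and Poisson formulas}

Fix $\omega\in(0,1)$ and put $\bw=1-\omega$. Give weight $\omega^v$ to an assignment that violates $v$ clauses of $\Psi$. Let $Z_\omega(\Psi)$ be the total weight and $\mu_\Psi$ the resulting distribution. For a literal $\ell$ and a clause $c$, define
\[
h(\Psi,\ell)=\log\frac{\mu_\Psi(\ell)}{\mu_\Psi(\neg\ell)},\qquad q(\Psi,c)=\mu_\Psi(c\text{ is violated}),\qquad J(\Psi,c)=-\log(1-\bw q(\Psi,c)).
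\]
Adding $c$ to $\Psi$ multiplies $Z_\omega$ by $e^{-J(\Psi,c)}$. Thus, if $c_i$ is the $i$th clause of $\Phi$ and $\Phi_{<i}$ is the part before it,
\begin{equation}\label{eq:top}
Z_\omega(\Phi)=2^n\exp\Big(-\sum_iJ(\Phi_{<i},c_i)\Big).
\end{equation}
Let $\ell$ be a literal on the variable $y$. Its \emph{residual clauses} $c_1,c_2,\dots$ are the clauses containing $\neg\ell$, with that literal removed. Let $\Psi_i$ be $\Psi\ominus y$ together with the non-empty clauses among $c_1,\dots,c_{i-1}$, all kept in their original order. Then
\begin{equation}\label{eq:rec}
h(\Psi,\ell)=X(\Psi,\neg\ell)-X(\Psi,\ell),\qquad\text{where } X(\Psi,\ell)=\sum_iJ(\Psi_i,c_i).
\end{equation}

We next describe the random formulas that occur in this recursion. Let $a=\alpha n/\big(2^k\binom nk\big)$.

\begin{definition}
A random formula is in the class $\cP_t$ if it has a fixed set $V\subseteq[n]$ of at least $n-t$ variables and arises as follows. For $1\le j\le k$, copies of each set of $j$ literals on distinct variables arrive at times $u\in[0,1]$, according to independent Poisson processes with a common rate $a_j(u)\le at^{k-j}$. Clauses are listed by arrival time, and the literals of each are in uniformly random order.

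A \emph{fresh} $r$-clause is a uniformly random ordered $r$-clause on $V$, independent of everything else.
\end{definition}

The \emph{Poisson version} of $\Phi$ has a Poisson number of clauses with mean $\alpha n$, arriving at uniform times. It lies in $\cP_{t_*}$ with $t_*=k^k$, and so does its part before any given time. Passing from the Poisson version to $\Phi$ multiplies the probability of an event by at most $O(\sqrt n)$.

Let $\Psi\in\cP_t$. The residual clauses of $\ell$ and of $\neg\ell$ form two Poisson processes, independent of each other and of $\Psi\ominus y$. The expected number of residual $r$-clauses of $\ell$ is at most $\Lambda_r$, where
\[
\Lambda_{k-1}=k\alpha/2,\qquad \Lambda_r=O\big((t/n)^{k-1-r}\big)\quad(0\le r<k-1).
\]
Adding to $\Psi\ominus y$ the non-empty residual clauses of $\ell$ that arrive before a given time produces rates at most $at^{k-j}+at^{k-j-1}\le a(t+1)^{k-j}$ for $j<k$. The result is therefore in $\cP_{t+1}$. In particular $\Psi^\ell\in\cP_{t+1}$.

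Let $f$ be a function of a formula and a clause, possibly depending on independent randomness. Write $[f]_r$ for the supremum of $\E f(\Psi',c)$ over $\Psi'\in\cP_{t+1}$, with $c$ a fresh $r$-clause. Write $\bar f$ for the average of $f$ over $c$ alone. Then
\begin{align}
\E\sum_i|f(\Psi_i,c_i)|&\le\sum_r\Lambda_r[\,|f|\,]_r,\label{eq:first}\\
\E\Big(\sum_if(\Psi_i,c_i)\Big)^2&\le2\sum_r\Lambda_r[f^2]_r+2k\sum_r\Lambda_r^2[\bar f^{\,2}]_r\qquad(f\text{ bounded}).\label{eq:second}
\end{align}
The first bound is the Mecke formula \cite{LP}. For the second, note that $\Psi_i$ involves only residual clauses that arrive before $c_i$. Split the sum into its compensator and a martingale, and apply Cauchy--Schwarz to the former and the $L^2$ isometry to the latter.

\section{The algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:proof}, $k$ is large and $\alpha<\ac$, so $\alpha\le2^k$. We set
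\[
\beta=\lceil n^{1/10}\rceil,\quad\omega=2^{-\beta},\quad\gamma=10^{-6},\quad M=16^k,\quad\zeta=\exp(-n^{1/10}).
\]
Let $i_0$ be an absolute constant with $\sum_{i\ge i_0}e^{-2\gamma^2i}\le\gamma$. For each depth $1\le d\le n^{1/15}$ and each $0\le r\le k$, we use a list $L_{d,r}$ of $\lceil n^{1/5}\rceil$ variables. For now all entries are independent and uniform in $[n]$; we remove this randomness in Section~\ref{sec:proof}.

There are four mutually recursive procedures. An estimate $\hat h$ of $h(\Psi,\ell)$ is also read as the estimate $e^{\hat h}/(1+e^{\hat h})$ of $\mu_\Psi(\ell)$.

\medskip\noindent\textbf{The estimate $Q_d(\Psi,c)$ of $q(\Psi,c)$.} If $c$ is empty, return $1$. Otherwise write $c=(\ell_1,c')$, and let $r$ be the length of $c$. Let $p$ be the probability that $\ell_1$ is false according to $\Est_{d,r}(\Psi,\ell_1)$. Return
\[
Q_d(\Psi,c)=\begin{cases}p\,Q_d(\Psi^{\neg\ell_1},c')&\text{if }p\le0.6,\\ Q_d(\Psi,c')-(1-p)\,Q_d(\Psi^{\ell_1},c')&\text{if }p>0.6.\end{cases}
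\]

\noindent\textbf{The estimate $J_d(\Psi,c)$ of $J(\Psi,c)$.} If $c$ is empty, return $-\log\omega$. Otherwise let $c=(\ell_1,\dots,\ell_r)$. If $Q_d(\Psi,c)\le1/2$, put $\hat s=1-Q_d(\Psi,c)$. If not, put
\[
\hat s=\max\Big\{0,\ \sum_{j=1}^r\hat s_j\,Q_d\big(\Psi^{\ell_j},(\ell_1,\dots,\ell_{j-1})\big)\Big\},
\]
where $\hat s_j$ is the probability that $\ell_j$ is true according to $\Est_{d,0}(\Psi,\ell_j)$. Return $-\log(\omega+\bw\hat s)$.

\medskip\noindent\textbf{The raw estimate $\Raw_d(\Psi,\ell)$ of $h(\Psi,\ell)$, for $d\ge1$.} Evaluate \eqref{eq:rec} with $J_{d-1}$ in place of $J$. A variable of $\Psi$ is \emph{biased} if its raw estimated marginal is outside $[0.4,0.6]$.

\medskip\noindent\textbf{The tested estimate $\Est_{d,r}(\Psi,\ell)$.} If $d=0$, return $0$. Otherwise compute $\Raw_d(\Psi,\ell)$. Then read the entries of $L_{d,r}$ in turn, using $\Raw_d$ to decide whether each is a biased variable of $\Psi$. The test \emph{passes} as soon as $i\ge i_0$ entries have been read and at most $\gamma i$ of them are biased. In that case return $\Raw_d(\Psi,\ell)$. If the list runs out, return $0$.

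The \emph{cost} of a computation is the number of calls to $\Est$ in it, at all depths. If a call $\Est_{d,r}$, counting itself, is about to exceed cost $M^d$, it is \emph{abandoned} and returns $0$.

\medskip
Note that $\Est_{d,r}(\Psi,\neg\ell)=-\Est_{d,r}(\Psi,\ell)$. Induction on $r$ gives $|Q_d|\le1.4^r$, and shows that $Q_d(\Psi,c)$ sums to $1$ over the $2^r$ ways of signing the variables of $c$. The same sum for $q$ is also $1$. Apart from lists of smaller depth, $Q_d$ on an $r$-clause uses only $L_{d,1},\dots,L_{d,r}$, while $\Raw_d$ uses no list of depth $d$.

\subsection{Key properties of the random formula}

Call $\Psi$ \emph{regular} if two independent samples from $\mu_\Psi$ have $|\ov|>2\theta$ with probability at most $1/n$. The next two lemmas are proved in Section~\ref{sec:props}.

\begin{lemma}\label{lem:regular}
If $t\le n^{1/10}$, then every $\Psi\in\cP_t$ is regular with probability at least $1-\exp(-n^{1/5})$.
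\end{lemma}

\begin{lemma}\label{lem:soft}
W.h.p., $(1-m2^{-\beta/2})Z_\omega(\Phi)\le Z(\Phi)\le Z_\omega(\Phi)$.
\end{lemma}

Let $\Psi$ be regular with $|V|\ge n/2$. Let $c$ be a uniformly random $r$-clause avoiding at most $k$ given variables, where $r\le k$. Then
\begin{equation}\label{eq:RS}
\frac1{|V|}\sum_{y\in V}(2\mu_\Psi(y)-1)^2\le3\theta,\qquad\E_c\,q(\Psi,c)^2\le0.26^r,\qquad\E_c\,q(\Psi,c)^3\le0.13^r.
\end{equation}
Indeed, the first quantity is the mean overlap. A uniform literal is false under two assignments with probability $(1+\ov)/4$, and under three with probability $(1+\ov_{12}+\ov_{13}+\ov_{23})/8$.

\section{Analysis of the algorithm}

The \emph{error} of an estimate $\hat h$ of $h$ is $\min\{1,|\hat h-h|\}$. It bounds the error in the corresponding probability. Let $t_d=\lfloor n^{1/10}\rfloor-(k+1)d$. Taking suprema over $\Psi\in\cP_{t_d}$, literals $\ell$ and indices $r$, define:
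\begin{itemize}
\item $E_d$, the mean squared error of $\Est_{d,r}(\Psi,\ell)$;
\item $R_d$, the mean squared error of $\Raw_d(\Psi,\ell)$;
\item $A_d$, the mean cost of $\Est_{d,r}(\Psi,\ell)$ divided by $M^d$.
\end{itemize}
Our goal is to show that $G_d=E_d+A_d+\zeta$ contracts. The failure probability in Lemma~\ref{lem:regular} is smaller than any constant multiple of $\zeta$, so irregular formulas are absorbed into $G_d$ whenever the quantity being averaged is $O(1)$.

\subsection{The test}

\begin{lemma}\label{lem:test}
Fix $\Psi$ with $|V|\ge n-n^{1/10}$, and fix all lists other than $L_{d,r}$. Let $fn$ be the number of biased variables.
\begin{enumerate}
\item If $y$ is uniform on $V$ minus at most $k$ variables, then the marginal given by $\Est_{d,r}(\Psi,y)$ is outside $[0.4,0.6]$ with probability at most $3\gamma$.
\item If $f\le\gamma/2$ and the budget $M^d$ is ignored, then the test reads at most $C$ entries on average, and the list runs out with probability at most $\zeta$.
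\end{enumerate}
\end{lemma}

\begin{proof}
If $f\le2\gamma$, then $y$ is biased with probability at most $3\gamma$. If $f>2\gamma$, Hoeffding's inequality shows that the test passes with probability at most $\sum_{i\ge i_0}e^{-2\gamma^2i}\le\gamma$. This proves (1). If $f\le\gamma/2$, the test has not passed after $i\ge i_0$ entries with probability at most $e^{-\gamma^2i/2}$. This proves (2).
\end{proof}

\subsection{Errors from one clause}

Write $\delta(\Psi,c)=Q_d(\Psi,c)-q(\Psi,c)$.

\begin{lemma}\label{lem:Q}
Let $r\le k$ and $\Psi\in\cP_{t_d-r}$, and let $c$ be a fresh $r$-clause. Then $\E\delta^2\le C\,0.43^rG_d$ and $\E\delta^4\le C\,0.18^rG_d$.
\end{lemma}

\begin{proof}
Fix $\nu\in\{2,4\}$, and let $N_r$ be the supremum of $\|\delta\|_\nu$ in the setting of the lemma, so $N_0=0$. Let $c=(\ell_1,c')$, let $y$ be the variable of $\ell_1$, and let $p^*=\mu_\Psi(\neg\ell_1)$. The two formulas for $Q_d$ are both exact when $p^*,q$ replace $p,Q_d$. Hence
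\[
\delta(\Psi,c)=\begin{cases}p\,\delta(\Psi^{\neg\ell_1},c')+(p-p^*)q(\Psi^{\neg\ell_1},c')&\text{if }p\le0.6,\\
-(1-p)\,\delta(\Psi^{\ell_1},c')+(p-p^*)q(\Psi^{\ell_1},c')+\delta(\Psi,c')&\text{if }p>0.6.\end{cases}
\]
We bound the three terms in order.

For the first, fix everything except the sign of $\ell_1$. Put $\delta_+=|\delta(\Psi^y,c')|$ and $\delta_-=|\delta(\Psi^{\neg y},c')|$. If $p\in[0.4,0.6]$, the two signs condition on opposite values of $y$, with weights at most $0.6$. Otherwise both condition on the same value, with weight less than $0.4$. Since $2\cdot0.4^\nu\le0.6^\nu$, in either case the mean $\nu$th power is at most $0.6^\nu(\delta_+^\nu+\delta_-^\nu)/2$. So the first term has norm at most $0.6N_{r-1}$.

The second term is at most $|p-p^*|\big(q(\Psi^y,c')+q(\Psi^{\neg y},c')\big)$ in absolute value. The first factor does not depend on $c'$, and its mean $\nu$th power is at most $E_d$. Average over $c'$ using \eqref{eq:RS} and $q^4\le q^3$. As $0.26\le0.61^2$ and $0.13\le0.61^4$, the norm is at most $2\cdot0.61^{r-1}G_d^{1/\nu}$.

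For the third term, fix $\Psi$, $c'$ and all lists except $L_{d,r}$. This determines $\delta(\Psi,c')$, and by Lemma~\ref{lem:test} the term is present with probability at most $3\gamma$. Its norm is at most $(3\gamma)^{1/4}N_{r-1}\le0.05N_{r-1}$.

Thus $N_r\le0.65N_{r-1}+2\cdot0.61^{r-1}G_d^{1/\nu}$, which gives $N_r\le50\cdot0.65^rG_d^{1/\nu}$. Finally $0.65^2<0.43$ and $0.65^4<0.18$.
\end{proof}

Let $\Delta(\Psi,c)$ be $J_d(\Psi,c)-J(\Psi,c)$ truncated to $[-1,1]$, and let $\bar\Delta$ be its average over $c$.

\begin{lemma}\label{lem:J}
Let $r\le k$ and $\Psi\in\cP_{t_d-k}$, and let $c$ be a fresh $r$-clause. Then $\E\Delta^2\le Ck^2\,0.43^rG_d$ and $\E\bar\Delta^2\le Ck^2\,0.18^rG_d$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Write $q,Q,\delta$ for the values at $(\Psi,c)$. Let $e_j$ be the error of $\Est_{d,0}(\Psi,\ell_j)$, let $\delta_j=\delta(\Psi^{\ell_j},(\ell_1,\dots,\ell_{j-1}))$, and put
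\[
D=\one\{q>1/4\}\sum_{j=1}^r(e_j+|\delta_j|).
\]
We claim that
\begin{equation}\label{eq:point}
|\Delta|\le4|\delta|+10D,\qquad|\Delta-\bw\delta|\le C(q|\delta|+qD+\delta^2).
\end{equation}

Suppose that $q\le1/4$. If $|\delta|>1/4$, both bounds follow from $|\Delta|\le1$. Otherwise $Q\in[-1/4,1/2]$. On this interval the derivative of $-\log(1-\bw x)$ is at most $2$ and is within $2|x|$ of $\bw$, so both bounds hold.

Suppose that $q>1/4$. The second bound now follows from the first. If $Q\le1/2$, then either $|\delta|>1/4$, or $q\le3/4$ and the derivative above is at most $4$ between $q$ and $Q$. Either way $|\Delta|\le4|\delta|$. If $Q>1/2$, we may assume $D\le1/10$. Let $s_j=\mu_\Psi(\ell_j)$. Splitting according to the first true literal,
\[
s:=1-q=\sum_js_j\,q\big(\Psi^{\ell_j},(\ell_1,\dots,\ell_{j-1})\big),\qquad s_j\le s.
\]
We have $|\log(\hat s_j/s_j)|\le e_j\le1/10$. So the $j$th term differs from its estimate by at most $3s(e_j+|\delta_j|)$. Hence $|\hat s/s-1|\le3D$, and $|\Delta|\le|\log(\hat s/s)|\le10D$. This proves \eqref{eq:point}.

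For any subclause $c''$ of $c$ we have $\one\{q>1/4\}\le16q(\Psi,c'')^2$. For the term $e_j$, take $c''$ to be $c$ without $\ell_j$. For the term $\delta_j$, take $c''=(\ell_{j+1},\dots,\ell_r)$. In each case the term does not depend on $c''$, so we can average over $c''$ first. By \eqref{eq:RS} and Lemma~\ref{lem:Q},
\[
\E D^2\le Ck\sum_j\big(0.26^{r-1}+0.26^{r-j}0.43^{j-1}\big)G_d\le Ck^2\,0.43^rG_d.
\]
The bound on $\E\Delta^2$ follows.

Both $Q$ and $q$ sum to $1$ over the signs of $c$, so $\E_c\delta=0$. For regular $\Psi$, \eqref{eq:point} and Cauchy--Schwarz therefore give
\[
\bar\Delta^2\le C\,0.26^r\,\E_c(\delta^2+D^2)+C\,\E_c\delta^4.
\]
Take expectations and use $0.26\cdot0.43<0.18$.
\end{proof}

\subsection{Contraction}

\begin{lemma}\label{lem:contract}
For $0\le d\le n^{1/15}$ we have $G_d\le3\cdot0.9^{kd}+C\zeta$.
\end{lemma}

\begin{proof}
Clearly $G_0\le3$. Let $d\ge1$, and let $\Delta_i$ be the truncated errors of $J_{d-1}$ in one of the two sums in \eqref{eq:rec}. Either no truncation occurs or some $|\Delta_i|=1$. So the squared truncated error of that sum is at most $(\sum_i\Delta_i)^2+\sum_i\Delta_i^2$. Apply \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:J}, noting that $t_d+1=t_{d-1}-k$ and $\Lambda_{k-1}\le k2^k$, while the other $\Lambda_r$ are $o(1)$. We obtain
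\begin{equation}\label{eq:R}
R_d\le\big(Ck^3\,0.86^k+Ck^5\,0.72^k+o(1)\big)G_{d-1}\le0.87^kG_{d-1}.
\end{equation}

Let $\pi$ be the probability that more than $\gamma n/2$ variables are biased. If $\Psi$ is regular, \eqref{eq:RS} shows that at most $300\theta n\le\gamma n/4$ true marginals are outside $[0.45,0.55]$. Every other biased variable has raw error at least $0.05$. Markov's inequality gives
\begin{equation}\label{eq:pi}
\pi\le CR_d+\zeta.
\end{equation}

We turn to the cost. For one clause, each call to $\Est$ made directly by $J_{d-1}$ is specified by an index and by setting each other literal true, false or neither. There are at most $3k\,3^k$ possible calls. Each is on a formula in $\cP_{t_{d-1}}$ and a variable independent of that formula. By \eqref{eq:first}, the mean cost of $\Raw_d$ is at most $7^kM^{d-1}A_{d-1}$.

When more than $\gamma n/2$ variables are biased, bound the cost of $\Est_{d,r}$ by $M^d$. Otherwise apply Lemma~\ref{lem:test}(2) and Wald's identity, conditionally on $\Psi$ and the lists of smaller depth. As $M^{d-1}A_{d-1}\ge1$, the mean cost divided by $M^d$ is at most
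\begin{equation}\label{eq:A}
\pi+M^{-d}\big(1+C\,7^kM^{d-1}A_{d-1}\big)\le\pi+2^{-k}A_{d-1}.
\end{equation}

A call is abandoned with probability at most $A_d$. So the tested estimate differs from the raw one with probability at most $\pi+\zeta+A_d$. Together with \eqref{eq:R}--\eqref{eq:A}, this gives $G_d\le0.9^kG_{d-1}+C\zeta$ for large $k$, and the lemma follows.
\end{proof}

\section{Properties of the random formula}\label{sec:props}

\subsection{Bounding the overlap}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Fix $\alpha'\in(\alpha,\ac)$, and take $\eta,\rho$ from Theorem~\ref{thm:HLY}. The $k$-clauses of $\Psi$ are distributed as $F_i\ominus U$, where $U=[n]\setminus V$ and $i$ is Poisson with mean at most $\alpha n$. The number of shorter clauses is Poisson with mean $O(t)$. Except with probability $O(e^{-\sqrt n})$, we have $i\le\alpha'n$ and there are at most $\sqrt n$ shorter clauses.

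We first bound $Z_\omega(\Psi)$ from below. Changing one clause changes $\log Z_\omega$ by at most $\beta$, and $Z_\omega\ge Z$. By Theorem~\ref{thm:HLY}(1) and Azuma's inequality, for each fixed $x\le\alpha'$,
\[
\log Z_\omega(F_{\lfloor xn\rfloor})\ge n(B(x)-\eta/2)
\]
except with probability $\exp(-\Omega(n/\beta^2))$. Apply this on a fine finite grid. Since $B$ is continuous and $Z_\omega(F_i)$ decreases with $i$, we get $\log Z_\omega(F_i)\ge n(B(i/n)-\eta)$ for all $i\le\alpha'n$. Hence
\[
Z_\omega(\Psi)\ge2^{-t}\omega^{\sqrt n}Z_\omega(F_i)\ge\exp\big(nB(i/n)-\eta n-o(n)\big).
\]

Now consider pairs of assignments with $|\ov|>2\theta$. Those that between them violate more than $n^{0.95}$ of the $k$-clauses have total weight at most $4^n2^{-n^{1.05}}$. For any other pair, form $U'$ by adding to $U$ one variable from each violated $k$-clause. Then $|U'|\le2n^{0.95}$, and the pair restricts to two solutions of $F_i\ominus U'$ with $|\ov|>\theta$. There are $e^{o(n)}$ choices for $U'$ and for the values on it. By Theorem~\ref{thm:HLY}(2), the total weight of all these pairs is at most $\exp(2nB(i/n)-8\eta n+o(n))$. Dividing by $Z_\omega(\Psi)^2$ gives $e^{-6\eta n+o(n)}\le1/n$.
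\end{proof}

\subsection{Bounding the weight of non-solutions}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
In this proof $\|\cdot\|$ is the $L^{20}$ norm and $t\le t_*+O(\log n)$. Let $H_t$ be the supremum of $\|h(\Psi,\ell)\|$ over $\Psi\in\cP_t$. Since $0\le J\le\beta$, \eqref{eq:rec} gives $H_t=O(\beta)$. We will show that $H_{t_*}=O(1)$.

For $c=(\ell_1,\dots,\ell_r)$ with $r\ge1$ we have $e^{-J}\ge\max_j\mu_\Psi(\ell_j)$. Thus
\[
J(\Psi,c)\le2+|h(\Psi,\ell_1)|\,\one\{|h(\Psi,\ell_j)|>1\text{ for all }j\ge2\}.
\]
By \eqref{eq:RS}, in a regular formula at most a $15\theta$ fraction of the variables have $|h|>1$. So for $\Psi\in\cP_t$ and a fresh $r$-clause,
\begin{equation}\label{eq:J20}
\|J\|\le3+(16\theta)^{(r-1)/20}H_t.
\end{equation}

Consider $X=X(\Psi,\ell)$, and let $b_r$ be the supremum of $\|J\|$ over $\cP_{t+1}$ and fresh $r$-clauses. Adding a term $J$ to a partial sum $x$ increases its $20$th power by at most $C(x^{19}J+J^{20})$. The Mecke formula and H\"older's inequality give $\|X\|^{20}\le C\sum_r\Lambda_r(\|X\|^{19}b_r+b_r^{20})$, and therefore
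\[
\|X\|\le C\sum_r\big(\Lambda_r+\Lambda_r^{1/20}\big)b_r.
\]
The term $r=0$ is $o(1)$, since $b_0\le\beta$ and $k$ is large. The terms $1\le r<k-1$ are $o(1+H_{t+1})$. In the term $r=k-1$, the coefficient of $H_{t+1}$ is at most $Ck2^k(16k^{-3})^{(k-2)/20}$, which tends to $0$ as $k\to\infty$. Hence $H_t\le O(1)+H_{t+1}/2$. Iterating $O(\log n)$ times gives $H_{t_*}=O(1)$.

By \eqref{eq:J20} and the Mecke formula, the Poisson version of $\Phi$ has on average $O(n\beta^{-20})=O(1/n)$ clauses $c$ with $J(\Phi-c,c)>\beta/4$. So w.h.p.\ $\Phi$ has none. In that case each clause $c$ satisfies
\[
\mu_\Phi(c\text{ is violated})\le\omega\,e^{J(\Phi-c,c)}\le2^{-\beta/2}.
\]
A union bound finishes the proof, because $Z(\Phi)/Z_\omega(\Phi)$ is the probability that no clause is violated.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Round $\eps$ down to a power of $2$; there are $O(n^{1/20})$ values to consider. Let $d$ be the least integer with $0.9^{kd}\le\eps^2n^{-6}$, so $d=O(n^{1/20})$ and $t_d-k\ge t_*$. The algorithm outputs \eqref{eq:top} with $J_d$ in place of $J$.

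Lemma~\ref{lem:contract} gives $G_d=O(\eps^2n^{-6})$. In the Poisson version, the Mecke formula and Lemma~\ref{lem:J} give
\[
\E\sum_i|\Delta(\Phi_{<i},c_i)|=O\big(n\sqrt{G_d}\big)=O(\eps n^{-2}).
\]
So this sum exceeds $\eps/2$ with probability $O(n^{-2})$. When it does not, no truncation has occurred, and the output is within a factor $e^{\eps/2}$ of $Z_\omega(\Phi)$. We can afford both the passage to $\Phi$ and a union bound over $\eps$. Lemma~\ref{lem:soft} then shows that w.h.p.\ the output is an $\eps$-approximation for every $\eps$ in the range.

Next we fix the lists. They have $o(\sqrt n)$ entries in total, so w.h.p.\ all entries are distinct. The algorithm and the law of $\Phi$ are invariant under renaming variables. Hence every choice of lists with distinct entries has the same success probability, which is $1-o(1)$. We fill the lists with $1,2,3,\dots$.

Finally, the budgets limit the total cost on every input to $O(nM^d)$, and
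\[
M^d\le16^k(n^6/\eps^2)^{27}.
\]
We store $e^{\hat h}$ and $e^{-J_d}$ as exact rationals. The output of a call enters the arithmetic expression of its caller at most once, so all numbers have $O(M^dn^C)$ bits. The running time is therefore $O((n/\eps)^C)$ with $C$ absolute. \qed

\section{Formulas of every width}

We now prove Theorem~\ref{thm:small}. Here $\omega\in(0,1)$ is arbitrary until the last step, and we use the plain recursion.

Set $\hat h_0=0$. To define $\hat h_{d+1}$, evaluate \eqref{eq:rec} with the following estimate of $J(\Psi,c)$ for $c=(\ell_1,\dots,\ell_r)$. Let $\Psi^{(j)}$ be $\Psi$ with $\ell_1,\dots,\ell_{j-1}$ set false. Let $p_j$ be the probability that $\ell_j$ is false in $\Psi^{(j)}$, and let $\hat p_j$ be its estimate from $\hat h_d$. Then $q(\Psi,c)=\prod_jp_j$, and we put $\hat J_d=-\log(1-\bw\prod_j\hat p_j)$.

Write $\xi=k\alpha/2^k$, and let $E(d,t)$ be the supremum of $\E|\hat h_d-h|$ over $\cP_t$.

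\begin{lemma}\label{lem:L1}
For $\Psi\in\cP_t$ and a fresh $r$-clause with $r\le k$,
\[
\E|\hat J_d-J|\le2^{-r}\sum_{j=0}^{r-1}\big(1+\xi+O(t/n)\big)^j\,E(d,t+k).
\]
\end{lemma}

\begin{proof}
Replace $\hat p_1,\hat p_2,\dots$ by $p_1,p_2,\dots$ one at a time. For $W\in[0,1]$, the derivative of $-\log(1-Wx)$ is at most $W/(1-x)$. So the $j$th replacement changes the value by at most
\[
\prod_{i<j}p_i\cdot\Big|\log\frac{1-\hat p_j}{1-p_j}\Big|\cdot\prod_{i>j}\hat p_i.
\]
Average over the signs of $\ell_r,\dots,\ell_{j+1}$, in this order. Each factor $\hat p_i$ becomes $1/2$. Next average over the sign of $\ell_j$, using
\[
\Big|\log\frac{1-\hat p_j}{1-p_j}\Big|+\Big|\log\frac{\hat p_j}{p_j}\Big|=e_j,\qquad e_j:=|(\hat h_d-h)(\Psi^{(j)},\ell_j)|.
\]
(Sign averaging of this kind was used for 2-SAT on trees in \cite{2SAT}.) The mean change is at most $2^{-(r-j+1)}\E[p_1\cdots p_{j-1}e_j]$.

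Now fix the clause. The product $p_2\cdots p_{j-1}e_j$ is a function of $\Psi^{(2)}=\Psi^{\neg\ell_1}$, which is independent of the residual clauses of $\ell_1$. Let $Y=e^{-X(\Psi,\ell_1)}\in[0,1]$. By \eqref{eq:rec},
\[
p_1\le\frac1{1+Y}\le1-\frac Y2.
\]
With $y$ the variable of $\ell_1$, the quantity $Y$ is the mean, under $\mu_{\Psi\ominus y}$, of $\omega$ raised to the number of violated residual clauses of $\ell_1$. For each assignment that number is Poisson with mean at most $\sum_r\Lambda_r2^{-r}=\xi+O(t/n)$. Thus $\E[Y\mid\Psi^{(2)}]\ge1-\xi-O(t/n)$, and we may replace $p_1$ by $(1+\xi+O(t/n))/2$. Do the same for $p_2,\dots,p_{j-1}$ in turn, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply \eqref{eq:first} and Lemma~\ref{lem:L1} to both sums in \eqref{eq:rec}. Since $2\Lambda_{k-1}2^{-(k-1)}=2\xi$,
\[
E(d+1,t)\le\big(2(1+\xi)^{k-1}-2+O(t/n)\big)\,E(d,t+k+1).
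\]
The condition $\alpha<\alpha_k$ says exactly that $(1+\xi)^{k-1}<3/2$. So there are constants $\lambda<1$ and $\rho>0$ such that the factor is at most $\lambda$ for $t\le\rho n$.

Round $\eps$ down to a power of $2$, and take $\omega=2^{-n}\eps/8$. Then $Z(\Phi)\le Z_\omega(\Phi)\le Z(\Phi)+\eps/8$, and $E(0,t)=O(\log(1/\omega))$. There is a constant $\rho'>0$ such that, for $\eps\ge2^{-\rho'n}$, some $d=O(\log(n/\eps))$ has $t_*+(k+1)(d+1)\le\rho n$ and $E(d,t_*+k)\le\eps n^{-4}$. For smaller $\eps$, exhaustive enumeration takes time polynomial in $1/\eps$.

Evaluate \eqref{eq:top} with $\hat J_d$. In the Poisson version, the result is within a factor $e^{\eps/2}$ of $Z_\omega(\Phi)$ except with probability $O(n^{-3})$. Output $0$ if the result is less than $1/2$, and output the result otherwise.

The expected number of recursive calls is $O(nb^d)$ for a constant $b$. We stop after $n^4b^d$ calls, which adds $O(n^{-3})$ to the failure probability. Passing to $\Phi$ and taking a union bound over the $O(n)$ values of $\eps$ leaves a failure probability of $O(n^{-3/2})$. As in Section~\ref{sec:proof}, exact rational arithmetic takes polynomial time.
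\end{proof}

\section{Above the condensation threshold}

In this section $k$ is large and $\ac<\alpha<\as$, so $0.69\le\alpha2^{-k}\le0.7$. Now $\mu_F$ is the uniform distribution on the solutions of $F$, and is the zero measure if there are none. It suffices to prove Theorem~\ref{thm:hard} for $F(n,m)$, since its hypothesis passes from $\Phi$ to $F(n,m)$ and its conclusion passes back.

\subsection{The structure of a typical solution}

Fix a formula and an assignment $\sigma$. A variable \emph{supports} a clause if its literal is the only true one. For a set $W$ of variables, a clause is \emph{$W$-local} if it has at least two variables in $W$ and all its true literals are on $W$. The set $W$ is \emph{closed} if every clause supported by a variable of $W$ contains a second variable of $W$.

\begin{definition}
A solution $\sigma$ is \emph{rigid} if the following hold.
\begin{enumerate}
\item[(R1)] Every $W$ with $|W|\le8\theta n$ has at most $4|W|$ local clauses.
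\item[(R2)] At most $\theta n$ variables support fewer than $13$ clauses.
\item[(R3)] No $W$ with $\log n\le|W|\le8\theta n$ is both closed and connected by its local clauses.
\end{enumerate}
\end{definition}

To show that typical solutions are rigid, we use the rank argument behind the skew Bollob\'as inequality \cite{Alon}.

\begin{lemma}\label{lem:rank}
Fix a formula $F$ and the variables of $b$ further clauses. Let $T_s$ denote these clauses with signs $s$. Suppose that each assignment $\sigma$ has an associated set $S(\sigma)$ of at most $N$ sign vectors. Then $\sum_s\mu_{F+T_s}\{\sigma:s\in S(\sigma)\}\le2^bN$.
\end{lemma}

\begin{proof}
Order the solutions of $F$ uniformly at random. Let $\sigma(s)$ be the first that satisfies $T_s$, if there is one; it has law $\mu_{F+T_s}$. It suffices to show that $\sigma(s)$ takes at most $2^b$ values as $s$ varies.

List these values in order as $\sigma^i=\sigma(s^i)$. Encode the assignments to the variables of the $l$th clause by distinct integers. Let $\sigma_l$ be the code of the restriction of $\sigma$, and let $s_l$ be the code of the assignment that violates that clause. The matrix with entries $\prod_{l=1}^b(\sigma^i_l-s^j_l)$ is non-zero on the diagonal and zero for $i<j$, so it has full rank. Expanding the product shows that its rank is at most $2^b$.
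\end{proof}

\begin{lemma}\label{lem:rigid}
If $m'=\alpha n+O(1)$ and $F=F(n,m')$, then $\E\,\mu_F(\sigma\text{ is not rigid})=o(1)$.
\end{lemma}

\begin{proof}
Let each $k$-clause instead appear an independent Poisson number of times with mean $a$, and draw $\sigma$ from $\mu_F$. It suffices to bound the failure probability by $O(1/n)$ in this model.

Fix a set $W$ of size $v=wn\le8\theta n$, and integers $i_1,\dots,i_b\ge2$. Let $\mathcal D$ be an event that, for each $\sigma$, is decreasing in the formula. Suppose that for each fixed $\sigma$, conditioned on $\sigma$ being a solution, $\mathcal D$ has probability at most $p$. Count the ordered $b$-tuples of distinct $W$-local clauses whose $l$th member has $i_l$ variables in $W$. We claim that the expectation of this count times $\one_{\mathcal D}$ is at most
\begin{equation}\label{eq:count}
p\prod_{l=1}^b\nu_{i_l},\qquad\nu_i=1.4\,n\,(2kw)^i/i!.
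\end{equation}
By the Mecke formula, this expectation is at most
\[
a^b\sum_T\sum_\sigma\E\bigg[\frac{\one\{\sigma\text{ satisfies }F+T\}}{Z(F+T)}\,\one_{\mathcal D}(\sigma,F)\bigg],
\]
where $T$ ranges over tuples of the given type that are local for $\sigma$. Given that $\sigma$ satisfies $F$, the clause multiplicities are independent, and $1/Z(F+T)$ is increasing in them. Harris's inequality therefore lets us replace $\one_{\mathcal D}$ by $p$. Next sum over the signs of $T$ using Lemma~\ref{lem:rank}, with $N=\prod_l2^{i_l}$. Finally, $a$ times the number of $k$-sets with $i$ variables in $W$ is at most $0.7n(kw)^i/i!$. This proves \eqref{eq:count}.

For (R1), take $p=1$ and note that $\sum_{i\ge2}\nu_i\le6k^2w^2n$. The failure probability is at most
\[
\sum_{2\le v\le8\theta n}\binom nv\frac{(6k^2w^2n)^{4v}}{(4v)!}\le\sum_{2\le v\le8\theta n}(Ck^8w^3)^v=O(1/n).
\]

For (R2), take $b=0$. Failure is a decreasing event. Given that a fixed $\sigma$ is a solution, the numbers of clauses supported by the variables are independent Poisson variables with mean at least $0.69k$. A Chernoff bound gives $p=e^{-\Omega(n)}$.

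For (R3), being closed is a decreasing event. A random $k$-set meets $W$ exactly once with probability at least $kw-k^2w^2\ge0.9kw$, so we may take $p=e^{-0.6kv}$. A family of clauses connecting $W$ has $\sum_l(i_l-1)\ge v-1$. Put $z=1/(2k^2w)\in[1,n]$, so that $\sum_{i\ge2}\nu_iz^{i-1}\le3v$. Weight each family by $z^{\sum_l(i_l-1)-(v-1)}\ge1$, divide \eqref{eq:count} by $b!$, and sum. The probability that $W$ is closed and connected is at most $z^{1-v}e^{3v}e^{-0.6kv}$. There are at most $(e/w)^v$ sets $W$ of size $v$, so the total is at most $\sum_{v\ge\log n}n(2e^4k^2e^{-0.6k})^v=O(1/n)$.
\end{proof}

\subsection{Decoding}

The decoder follows a scheme familiar from dense satisfiable formulas \cite{CKV}. Given an assignment $\tau$, start with $S=\emptyset$. While some $y\notin S$ supports, under $\tau$, fewer than $5$ clauses that avoid $S$, add $y$ to $S$. Call the final set $S(\tau)$.

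\begin{lemma}\label{lem:decode}
Let $\sigma$ be a rigid solution of $F$.
\begin{enumerate}
\item We have $|S(\sigma)|\le2\theta n$, and every solution within distance $4\theta n$ of $\sigma$ agrees with $\sigma$ outside $S(\sigma)$.
\item From any $\tau$ within distance $3\theta n$ of $\sigma$, a solution of $F$ can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be within distance $j\theta n$ of $\sigma$, where $j\in\{0,3\}$. Choose a set $W_0$ of size $\lfloor(j+1)\theta n\rfloor$ that contains the disagreements and the exceptional variables in (R2). Suppose that $S$ acquires $|W_0|$ variables outside $W_0$, and let $W=W_0\cup S$ at that moment. Each of these variables supports at least $13$ clauses under $\sigma$. At most $4$ of those clauses contain no other variable of $W$, since otherwise the variable would not have been added. So $W$ has at least $9|W_0|>4|W|$ local clauses, contradicting (R1). Hence $|S(\tau)|\le2(j+1)\theta n$.

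For (1), let $W$ be the set of variables outside $S(\sigma)$ where a nearby solution differs from $\sigma$. Each of them supports, under $\sigma$, five clauses that avoid $S(\sigma)$. The nearby solution satisfies these clauses, so each contains another variable of $W$ and is $W$-local. By (R1), $W$ is empty.

For (2), let $W$ be the set of variables outside $S(\tau)$ where $\tau$ differs from $\sigma$. Each of them supports, under $\tau$, five clauses that avoid $S(\tau)$. Since $\sigma$ satisfies these clauses, they are $W$-local for $\sigma$. Again $W$ is empty.

Keep the values of $\tau$ outside $S(\tau)$ and run unit propagation. All assigned values agree with $\sigma$, and every clause that is not yet satisfied has at least two unassigned variables. Let $W$ be a component of the remaining formula. It is connected by $W$-local clauses. It is also closed, because a clause supported by a variable of $W$ is not yet satisfied. By (R3), $|W|<\log n$. Each component is satisfiable, and we solve it by enumeration.
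\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $F'$ consist of the first $m-1$ clauses of the input, and put $\eta=1/(3K^2)$.

We first show that, with probability bounded away from $0$, some Hamming ball of radius $2\theta n$ has $\mu_{F'}$-measure at least $1-\eta$. Apply Theorem~\ref{thm:HLY}(3) to the sequence that minimises $g(n,m')$ over $|m'-\alpha n|\le\sqrt n$. This gives $g_0>0$ with $g(n,m')\ge2g_0$ throughout that window, for large $n$. Write $F'=F''+T$, where $T$ consists of the last $b$ clauses and $b$ is a constant to be chosen. With probability at least $g_0$, the formula $F''$ has a solution $\sigma^*$ whose ball of radius $\theta n$ has measure at least $g_0$.

Condition on $\sigma^*$ satisfying $T$, an event of probability $(1-2^{-k})^b$. An assignment at distance $xn$ from $\sigma^*$ now satisfies each clause of $T$ independently, with probability $\phi(x)+o(1)$, where
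\[
\phi(x)=1-\frac{1-(1-x)^k}{2^k-1}
\]
is strictly decreasing. Among the assignments satisfying $T$, let $Y$ be the $\mu_{F''}$-measure of those within distance $\theta n$ of $\sigma^*$, and let $Y'$ be the measure of those beyond distance $2\theta n$. Then
\[
\E[Y-Y'/\eta]\ge g_0\phi(\theta)^b-\phi(2\theta)^b/\eta-o(1).
\]
For a large constant $b$ this is bounded away from $0$. Since $Y\le1$, so is the probability that $Y'<\eta Y$, and this event gives the required ball.

By Lemma~\ref{lem:rigid}, outside an event of probability $o(1)$ the ball contains a rigid solution $\sigma$ of $F'$. By Lemma~\ref{lem:decode}(1), at least a $1-\eta$ fraction of the solutions of $F'$ then agree with $\sigma$ outside $S(\sigma)$.

The search algorithm draws a uniformly random $(k-1)$-clause $c'$. For every variable $y$ not in $c'$, it runs the counting algorithm on $F'+(c'\vee y)$ and on $F'+(c'\vee\neg y)$. It sets $\tau_y$ to satisfy the literal with the larger estimate, and sets the variables of $c'$ arbitrarily. For uniform $y$ and a uniform sign, the query is distributed as $F(n,m)$. So w.h.p.\ only $o(n)$ of the estimates are wrong by more than a factor $K$.

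With probability at least $2^{-k}$, the clause $c'$ avoids $S(\sigma)$ and is false under $\sigma$. In that case, for each queried $y\notin S(\sigma)$, the literal that is true under $\sigma$ gives a count of at least $(1-\eta)Z(F')$. The other literal gives at most $\eta Z(F')$. The ratio exceeds $K^2$, so $\tau$ is within distance $2\theta n+o(n)$ of $\sigma$. Lemma~\ref{lem:decode}(2) now yields a solution of $F'$; we stop the decoder if it meets a component of size at least $\log n$. The last input clause has not been used, so this solution satisfies it with probability $1-2^{-k}$. \qed

\appendix
\section{Notation reference}

\begin{center}
\begin{tabular}{lll}
Name&Description&Section\\ \hline
$\theta$, $\ov$&$k^{-3}$; overlap of two assignments&2\\
$h$, $q$, $J$&log-odds; violation probability; $-\log(1-\bw q)$&3\\
$\cP_t$, $\Lambda_r$&Poisson formulas; bounds on mean residual clause counts&3\\
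$Q_d$, $J_d$, $\Raw_d$, $\Est_{d,r}$&estimates at depth $d$&4\\
$E_d$, $R_d$, $A_d$, $G_d$&errors, normalised cost and the contracting quantity&5
\end{tabular}
\end{center}

\end{document}
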